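\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bH}{\overline{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Capacity}{\mathrm{Capacity}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Arikan}{Ar\i kan}
\newcommand{\Sasoglu}{\c{S}a\c{s}o\u{g}lu}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{\textbf{A short proof that polar codes have exponentially small error
at polynomial block length}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\l asiok, Guruswami and Sudan proved that every mixing matrix over a prime field
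gives polar codes that come within $\eps$ of capacity at block length
$N=\mathrm{poly}(1/\eps)$ and fail with probability at most $\exp(-N^\beta)$. They also
showed that $\beta$ can be brought arbitrarily close to $1$, and that essentially
any exponent attainable in the limit is attainable at polynomial length. We give a
short, self-contained proof of all three theorems.

The main step shows that a mixing matrix moves the conditional entropy $h$ of any
source by $\Omega(h(1-h))$. We obtain this by eliminating one auxiliary quantity
between two elementary inequalities, with no case distinction on $h$. The bound
replaces the separate analyses of the middle and the two ends of $[0,1]$ in the
earlier proof. The rest is a contraction estimate, followed by one use each of
Doob's and Hoeffding's inequalities.
\end{abstract}

\section{Introduction}

Polar codes~\cite{Ari09} offer two guarantees together with $O(N\log N)$ decoding.
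Their failure probability is $\exp(-N^{\Omega(1)})$, and a block length $N$
polynomial in $1/\eps$ brings their rate within $\eps$ of capacity. B\l asiok,
Guruswami and Sudan~\cite{BGS18} showed that the two guarantees hold at once for
every matrix over a prime field that polarizes at all. Their proof rests on the
theory of local polarization from~\cite{BGNRS} and extends it with several further
reductions.

The purpose of this paper is to prove the same theorems directly. Beyond basic
properties of entropy and capacity, we quote only the inequalities of Doob and
Hoeffding. In particular, no result about polar codes is assumed.

\subsection{Background}

An invertible matrix $M\in\F_q^{k\times k}$ defines codes of length $N=k^t$: one
takes the span of some rows of $(M^{-1})^{\otimes t}$ and shifts it. The behavior
of these codes as $N\to\infty$ at a fixed rate was determined by \Arikan\ and
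Telatar~\cite{AT09}, Korada, \Sasoglu\ and Urbanke~\cite{KSU10}, and Mori and
Tanaka~\cite{MT14}. For prime $q$, polarization occurs exactly when $M$ is
\emph{mixing}. Successive cancellation decoding then fails with probability at most
$\exp(-N^\beta)$ for every $\beta$ below an explicit exponent $E(M)$.
Tal~\cite{Tal17} simplified the derivation of this exponent. None of these
arguments bounds $N$ in terms of the gap to capacity.

Polynomial bounds came first for \Arikan's $2\times2$ matrix, over
$\F_2$~\cite{GX15,HAU14} and then over all prime fields~\cite{GV15}. The core
of~\cite{GV15} is the inequality
\begin{equation}\label{eq:GV}
\bH(U_1+U_2\mid Y_1,Y_2)-h\ \ge\ \alpha(q)\,h(1-h),\qquad h=\bH(U_1\mid Y_1),
\end{equation}
for i.i.d.\ pairs $(U_i,Y_i)$, where $\bH$ is entropy in base $q$. The proof there
treats five cases for unconditioned variables and further cases for the
conditioning.

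General mixing matrices were reached in~\cite{BGNRS} by verifying three local
conditions: variance in the middle of $[0,1]$, and suction at each end. To get
exponentially small error, \cite{BGS18} adds a fourth condition, establishes it for
$M^{\otimes2}$ through a containment relation on matrices, and amplifies it over a
sequence of time intervals. The journal version of~\cite{BGNRS} merges the two
papers. Wang and Duursma~\cite{WD18} and Wang~\cite{Wang21} give a general method
for combining a bound on the gap to capacity with a bound on the error, and obtain
finer tradeoffs than we consider here.

\subsection{Our results}

We prove the following for every prime $q$ and every symmetric memoryless channel.
These are the three coding theorems of~\cite{BGS18} (Theorems 2.16--2.18 in the
arXiv version).
\begin{enumerate}
\item Every mixing matrix $M$ gives failure probability $\exp(-N^\beta)$ at block
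length polynomial in the inverse of the gap to capacity. The proof yields every
$\beta<E(M)$ directly (Theorem~\ref{thm:main}).
\item For each $\beta<1$, some mixing matrix attains exponent $\beta$ in this
sense (Theorem~\ref{thm:one}).
\item Suppose the codes of $M$ attain exponent $\beta$ on additive channels in the
limit, under any decoder. Then they attain every $\beta'<\beta$ on all symmetric
channels, at polynomial length and with fast decoding (Theorem~\ref{thm:lift}).
\end{enumerate}
Our polynomials do not depend on the channel, and we do not try to optimize their
degree. The intermediate results of~\cite{BGS18,BGNRS} on abstract martingales are
not needed and are not reproved.

\subsection{Techniques}

One step of polarization turns a source of entropy $h$ into $k$ sources whose
entropies average to $h$. Let $\Delta$ be the largest deviation of these entropies
from $h$. Let $R$ be the probability that two independent samples from the
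posterior distribution of the source differ. We show that
\[
\Delta\ \gtrsim\ R\,(1-h)\qquad\text{and}\qquad h-\Delta\ \lesssim\ R,
\]
with constants depending only on $q$ and $k$. The first inequality comes from an
output that adds two symbols, and is a form of the strong concavity of entropy. The
second comes from an output that is protected by distance two, and is a case of the
Bhattacharyya bound that the error analysis needs anyway. The pigeonhole principle
shows that a mixing matrix has outputs of both kinds.

Neither inequality alone gives $\Delta\gtrsim h(1-h)$, since $R$ can be much
smaller than $h$. But multiplying the second by $1-h$ and substituting the first
gives exactly this bound, for all $h$ at once. This elimination is the main new
step, and we have not seen it elsewhere. For the $2\times2$ matrix it is a short
proof of~\eqref{eq:GV}.

The bound on $\Delta$ makes $\sqrt{h(1-h)}$ contract in expectation. Doob's
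inequality then shows that, for almost a capacity fraction of the paths, the
entropy stays below a small constant after a short initial period. On these paths
the Bhattacharyya bound can be iterated, and Hoeffding's inequality finishes the
proof.

The other ingredients are known, and we reprove them in the form we need. The
comparison of a distribution with its cyclic shifts follows
\Sasoglu~\cite{Sas10} and~\cite{GV15}. The potential $\sqrt{h(1-h)}$ is
from~\cite{GX15,GV15}. Partial distances, the Bhattacharyya bound, and the use of
good codes to push $E(M)$ toward $1$ are from~\cite{KSU10,MT14}; see
also~\cite{Sas12}. Reductions from a mixing matrix to a sum of two symbols appear
in~\cite{KSU10,BGNRS}. Absorbing the constant of the Bhattacharyya bound into its
exponent is Tal's idea~\cite{Tal17}. The use of Doob's inequality to keep the
martingale near an end, and the plan for our third theorem, follow~\cite{BGS18}.
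The decoder is \Arikan's~\cite{Ari09}.

\section{Main Definitions and Results}

Throughout, $q$ is prime, $k\ge2$, and $M\in\F_q^{k\times k}$ is invertible. Vectors
are rows, $v_{<j}=(v_1,\dots,v_{j-1})$, and $\wt$ is Hamming weight. We write $H$
for entropy in nats and $\bH=H/\ln q$.

\subsection{Sources and the \Arikan\ martingale}

\begin{definition}[Source]
A \emph{source} is a pair of random variables $W=(U,Y)$ with $U\in\F_q$. Its
\emph{posterior} is the random vector $\pi$ given by $\pi_a=\Pr[U=a\mid Y]$. We set
\[
h(W)=\bH(U\mid Y),\qquad
R(W)=\E\sum_{a\ne b}\pi_a\pi_b,\qquad
Z(W)=\frac1{q-1}\,\E\sum_{a\ne b}\sqrt{\pi_a\pi_b},
\]
where the sums are over ordered pairs. The quantity $Z(W)$ is the
\emph{Bhattacharyya parameter}.
\end{definition}

\begin{definition}[Children]\label{def:children}
Take independent copies $(U_1,Y_1),\dots,(U_k,Y_k)$ of $W$, and collect them into
vectors $\mathbf U$ and $\mathbf Y$. For $j\in[k]$, the $j$-th \emph{child} $W_j$ is
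the source with symbol $(\mathbf UM)_j$ and side information
$((\mathbf UM)_{<j},\mathbf Y)$. For $\bj=(j_1,\dots,j_t)$ we write
$W_\bj=(\cdots(W_{j_1})_{j_2}\cdots)_{j_t}$.
\end{definition}

Since $M$ is invertible, the chain rule gives
\begin{equation}\label{eq:chain}
\sum_{j=1}^k h(W_j)=k\,h(W).
\end{equation}
So if $J_1,J_2,\dots$ are independent and uniform in $[k]$, then
$X_t=h(W_{(J_1,\dots,J_t)})$ is a $[0,1]$-valued martingale with $X_0=h(W)$. It is
called the \emph{\Arikan\ martingale}.

\subsection{Matrix polarization}

\begin{definition}[Mixing; partial distances]
The matrix $M$ is \emph{mixing} if no reordering of its rows is upper triangular.
Its \emph{partial distances} and its \emph{exponent} are
\[
D_j=\min\{\wt(u):(uM)_{<j}=0,\ (uM)_j\ne0\}\in[k],\qquad
E(M)=\frac1k\sum_{j=1}^k\log_k D_j .
\]
\end{definition}

Say that a row \emph{starts at} $j$ if its first nonzero entry is in column $j$.

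\begin{lemma}\label{lem:pigeon}
The following are equivalent: (a) $M$ is mixing; (b) two rows of $M$ start at the
same column; (c) $D_j\ge2$ for some $j$, that is, $E(M)>0$.
\end{lemma}
\begin{proof}
An invertible triangular matrix has a nonzero diagonal. So $M$ is mixing exactly
when the map from rows to their starting columns is not a bijection of $[k]$.
Statement (b) says that this map is not injective. Statement (c) says that it is
not surjective, because $D_j=1$ exactly when some row starts at $j$.
\end{proof}

We need two facts about a single step. Both are proved in Section~\ref{sec:local}.

\begin{lemma}[Bhattacharyya bound]\label{lem:Z}
For every source $W$ and every $j\in[k]$, we have $Z(W_j)\le q^k\,Z(W)^{D_j}$.
\end{lemma}

\begin{lemma}[Entropy moves]\label{lem:move}
Let $M$ be mixing and let $c=1/(3q^{k+4})$. For every source $W$,
\[
\max_{j\in[k]}|h(W_j)-h(W)|\ \ge\ c\,h(W)\,(1-h(W)).
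\]
\end{lemma}

From these we derive the global statement in Appendix~\ref{sec:global}.

\begin{theorem}[Global polarization]\label{thm:global}
Let $0<\beta<E(M)$. There are $K,\kappa>0$, depending only on $q,M,\beta$, with the
following property. For every source $W$ and every $N=k^t$, the fraction of
$\bj\in[k]^t$ with $Z(W_\bj)\le\exp(-N^\beta)$ is at least $1-h(W)-KN^{-\kappa}$.
\end{theorem}

Large exponents come from good codes. If the last $r$ rows of $M^{-1}$ span a code
of minimum distance at least $d$, then
\begin{equation}\label{eq:code}
E(M)\ \ge\ \frac rk\,\log_k d .
\end{equation}
Indeed, for $j>k-r$, every $u$ in the definition of $D_j$ is a nonzero word of that
code, so $D_j\ge d$.

\subsection{Consequences for polar codes}

A memoryless channel $\C$ with inputs in $\F_q$ is \emph{symmetric} if the rows of
its transition matrix are permutations of one another and the columns have equal
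sums. We use only that the uniform input then achieves
capacity~\cite[Section 7.2]{CT}. That is, $\Capacity(\C)=1-h(W)$, where $W$ consists
of a uniform input and the resulting output. A channel is \emph{additive} if it
adds to its input a noise symbol that is independent of the input.

An \emph{$M$-code} of length $N=k^t$ is a translate of the span of a subset of the
rows of $(M^{-1})^{\otimes t}$. As in~\cite{BGS18}, failure probability refers to a
uniformly random message. Running times count arithmetic operations, as is usual
for successive cancellation.

\begin{definition}
We say that $M$ \emph{attains $\beta$ at polynomial length} if there is a
polynomial $p$ with the following property. For every symmetric memoryless channel
$\C$ over $\F_q$, every $\eps>0$, and every $N=k^t\ge p(1/\eps)$, some $M$-code of
length $N$ has rate at least $\Capacity(\C)-\eps$, is encoded and decoded in time
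$O(N\log N)$, and has failure probability at most $\exp(-N^\beta)$.
\end{definition}

The link between polarization and codes is standard. Appendix~\ref{sec:decoder}
proves it in the following form.

\begin{lemma}[Successive cancellation]\label{lem:SC}
Let $W$ consist of a uniform input to $\C$ and the resulting output. For every
$I\subseteq[k]^t$ there is an $M$-code of length $N=k^t$ and dimension $|I|$ that is
encoded and decoded in time $O(N\log N)$, with failure probability on $\C$ at most
$q\sum_{\bj\in I}Z(W_\bj)$.
\end{lemma}

\begin{theorem}[Main theorem]\label{thm:main}
Every mixing matrix $M$ has $E(M)>0$ and attains every $\beta\in(0,E(M))$ at
polynomial length.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:pigeon} gives $E(M)>0$. Fix $\beta_1\in(\beta,E(M))$, and apply
Lemma~\ref{lem:SC} to $I=\{\bj:Z(W_\bj)\le\exp(-N^{\beta_1})\}$. By
Theorem~\ref{thm:global}, the rate is at least $\Capacity(\C)-KN^{-\kappa}$. The
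failure probability is at most $qN\exp(-N^{\beta_1})$, which is at most
$\exp(-N^\beta)$ once $N$ exceeds a constant $N_0$. Take
$p(x)=N_0+(Kx)^{\lceil1/\kappa\rceil}$.
\end{proof}

\begin{theorem}\label{thm:one}
For every $\beta\in(0,1)$ there are $k$ and a mixing matrix
$M\in\F_q^{k\times k}$ that attains $\beta$ at polynomial length.
\end{theorem}
\begin{proof}
Let $k$ be large and $d=\lfloor k/\ln^2k\rfloor$. Take a maximal subspace of
$\F_q^k$ whose nonzero words all have weight greater than $d$, and let $r$ be its
dimension. By maximality, every vector is within distance $d$ of this subspace. At
most $(kq)^d$ vectors have weight at most $d$, so $q^k\le q^r(kq)^d$ and
$r=(1-o(1))k$. Choose $M$ so that the last $r$ rows of $M^{-1}$ span the subspace.
By~\eqref{eq:code}, $E(M)>\beta$ for large $k$. Then $M$ is mixing by
Lemma~\ref{lem:pigeon}, and Theorem~\ref{thm:main} applies.
\end{proof}

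\begin{theorem}\label{thm:lift}
Let $\beta>0$. Suppose that for every additive symmetric channel $\C$, every
$\eps>0$, and all sufficiently large $n=k^s$, some $M$-code of length $n$ and rate
at least $\Capacity(\C)-\eps$ has a decoder with failure probability at most
$\exp(-n^\beta)$. Then $M$ attains every $\beta'<\beta$ at polynomial length.
\end{theorem}

The proof is in Section~\ref{sec:lift}.

\section{One-step analysis of matrices}\label{sec:local}

\subsection{Comparing the parameters}

\begin{lemma}\label{lem:compare}
Let $W$ be a source with parameters $h,R,Z$. Then $Z\le1$ and
\[
\tfrac12Z^2\ \le\ R\ \le\ h\ln q\ \le\ (q-1)Z .
\]
In particular $h\le qZ$. Guessing a most likely value of $U$ given $Y$ fails with
probability at most $R$.
\end{lemma}
\begin{proof}
Let $z=\sum_{a\ne b}\sqrt{\pi_a\pi_b}=(\sum_a\sqrt{\pi_a})^2-1$. Then $z\le q-1$, so
$Z\le1$. Cauchy--Schwarz gives $(\E z)^2\le q(q-1)R$, so $Z^2\le2R$. Next, using
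$1-x\le\ln(1/x)$ and then Jensen's inequality,
\[
\sum_a\pi_a(1-\pi_a)\ \le\ H(\pi)=2\sum_a\pi_a\ln\frac1{\sqrt{\pi_a}}
\ \le\ 2\ln\sum_a\sqrt{\pi_a}=\ln(1+z)\ \le\ z .
\]
Taking expectations gives $R\le h\ln q\le(q-1)Z$. Since $\ln q\ge(q-1)/q$, we get
$h\le qZ$. The last claim follows from $\max_a\pi_a\ge\sum_a\pi_a^2$.
\end{proof}

\subsection{Distance shrinks the Bhattacharyya parameter}

\begin{proof}[Proof of Lemma~\ref{lem:Z}]
Given $\mathbf Y$, the vector $\mathbf U$ has law $P(u)=\prod_i\pi^{(i)}_{u_i}$,
where $\pi^{(1)},\dots,\pi^{(k)}$ are independent copies of the posterior of $W$.
Let $P(w,a)$ be the total mass of the vectors $u$ with $(uM)_{<j}=w$ and
$(uM)_j=a$. Since the square root is subadditive,
\[
(q-1)Z(W_j)=\E\sum_w\sum_{a\ne b}\sqrt{P(w,a)P(w,b)}
\ \le\ \E\sum_{u,u'}\sqrt{P(u)P(u')},
\]
where the last sum is over the pairs for which $(u-u')M$ starts at $j$. Each such
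pair differs in at least $D_j$ coordinates.

For $S\subseteq[k]$, consider the expected sum over \emph{all} pairs that differ
exactly on $S$. It factors over the coordinates, with a factor $(q-1)Z(W)$ for each
$i\in S$ and a factor $1$ for each $i\notin S$. As $Z(W)\le1$, we conclude that
\[
Z(W_j)\ \le\sum_{|S|\ge D_j}\big((q-1)Z(W)\big)^{|S|}
\ \le\ Z(W)^{D_j}\sum_{S\subseteq[k]}(q-1)^{|S|}=q^kZ(W)^{D_j}.\qedhere
\]
\end{proof}

\subsection{Addition raises the entropy}

The next lemma is the only place where we use that $q$ is prime.

\begin{lemma}\label{lem:sum}
For independent sources $W=(U,Y)$ and $W'=(U',Y')$,
\[
\bH(U+U'\mid Y,Y')-h(W)\ \ge\ q^{-3}\,R(W')\,(1-h(W)).
\]
\end{lemma}
\begin{proof}
Fix $Y$ and $Y'$, and let $\pi$ and $\sigma$ be the two posteriors. Write $\pi^b$
for $\pi$ shifted by $b\in\F_q$, so that $U+U'$ has law
$\bar\pi=\sum_b\sigma_b\pi^b$. Norms below are Euclidean. The function
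$-x\ln x+x^2/2$ is concave on $[0,1]$, and every shift of $\pi$ has entropy
$H(\pi)$. Jensen's inequality therefore gives
\begin{equation}\label{eq:concave}
H(\bar\pi)-H(\pi)\ \ge\ \frac12\Big(\sum_b\sigma_b\|\pi^b\|^2-\|\bar\pi\|^2\Big)
=\frac14\sum_{b\ne b'}\sigma_b\sigma_{b'}\,\|\pi-\pi^{b'-b}\|^2 .
\end{equation}

Let $d\ne0$. Since $q$ is prime, the average of the shifts $\pi^{id}$ over
$0\le i<q$ is the uniform distribution $\nu$. The triangle inequality gives
$\|\pi-\pi^{id}\|\le i\,\|\pi-\pi^d\|$, and hence
$\|\pi-\nu\|\le\frac q2\|\pi-\pi^d\|$. Using $\ln x\le x-1$,
\[
\ln q-H(\pi)=\sum_a\pi_a\ln(q\pi_a)\ \le\ q\|\pi\|^2-1=q\|\pi-\nu\|^2
\ \le\ \frac{q^3}4\,\|\pi-\pi^d\|^2 .
\]
Substituting this into~\eqref{eq:concave} yields
\[
H(\bar\pi)-H(\pi)\ \ge\ q^{-3}\Big(\sum_{b\ne b'}\sigma_b\sigma_{b'}\Big)
\big(\ln q-H(\pi)\big).
\]
The first bracket depends only on $Y'$ and the second only on $Y$. Take
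expectations and divide by $\ln q$.
\end{proof}

\subsection{Every mixing matrix moves the entropy}

\begin{proof}[Proof of Lemma~\ref{lem:move}]
Let $h,R,Z$ be the parameters of $W$, and let $\Delta=\max_j|h(W_j)-h|$.

By Lemma~\ref{lem:pigeon}, two rows $i\ne i'$ start at the same column $j$. Reveal
all symbols of $\mathbf U$ other than $U_i$ and $U_{i'}$. They determine
$(\mathbf UM)_{<j}$, and they determine $(\mathbf UM)_j$ up to the term
$M_{ij}U_i+M_{i'j}U_{i'}$. Conditioning does not increase entropy, and the $k$
copies of $W$ are independent, so
\[
h(W_j)\ \ge\ \bH(M_{ij}U_i+M_{i'j}U_{i'}\mid Y_i,Y_{i'}).
\]
Multiplying a symbol by a nonzero scalar permutes its posterior, and so preserves
$h$ and $R$. Thus Lemma~\ref{lem:sum} gives
\begin{equation}\label{eq:up}
R\,(1-h)\ \le\ q^3\Delta .
\end{equation}

By Lemma~\ref{lem:pigeon} again, $D_{j'}\ge2$ for some $j'$.
Lemmas~\ref{lem:compare} and~\ref{lem:Z} give
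\begin{equation}\label{eq:down}
h-\Delta\ \le\ h(W_{j'})\ \le\ qZ(W_{j'})\ \le\ q^{k+1}Z^2\ \le\ 2q^{k+1}R .
\end{equation}
Multiply~\eqref{eq:down} by $1-h$ and apply~\eqref{eq:up}:
\[
h(1-h)\ \le\ \Delta+2q^{k+1}R\,(1-h)\ \le\ 3q^{k+4}\Delta.\qedhere
\]
\end{proof}

\section{Polynomial length from a limiting exponent}\label{sec:lift}

The decoder in the hypothesis of Theorem~\ref{thm:lift} is arbitrary, so we use it
only to bound the distance of the code.

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
We may assume $\beta'>0$. Fix $\beta_1\in(\beta',\beta)$ and $\delta\in(0,1)$ with
$(1-\delta)\beta>\beta_1$. Consider the channel that, with probability $\gamma$,
replaces its input by a uniformly random symbol. It is additive and symmetric. Fix
$\gamma\in(0,1)$ small enough that its capacity is at least $1-\delta/2$. For all
large $n=k^s$, the hypothesis provides an $M$-code of dimension $r\ge(1-\delta)n$
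whose failure probability on this channel is at most $\exp(-n^\beta)$.

Let $d$ be the distance of this code, and let $w$ be a word of weight $d$ in its
linear part. With probability $\gamma^d$, the channel replaces every symbol in the
support of $w$. Given this event, the codewords $x$ and $x+w$ have the same output
distribution, so their probabilities of correct decoding add up to at most $1$.
Averaging over $x$ shows that $\gamma^d/2\le\exp(-n^\beta)$, that is,
$d\ge(n^\beta-\ln2)/\ln(1/\gamma)$. We can therefore fix $s$ so large that
$(1-\delta)\log_n d>\beta_1$.

Obtain $L$ from $M^{\otimes s}$ by permuting columns so that the $r$ rows
generating the code become the last rows of $L^{-1}$. By~\eqref{eq:code},
$E(L)>\beta_1$. Hence $L$ is mixing, and by Theorem~\ref{thm:main} it attains
$\beta_1$ at polynomial length. Every $L$-code is an $M$-code, since
$(L^{-1})^{\otimes m}$ and $(M^{-1})^{\otimes sm}$ have the same rows up to order.

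It remains to cover the lengths $N=k^t$ that are not powers of $n$. Write $t=sm+a$
with $0\le a<s$, and send $k^a$ codewords of the $L$-code of length $n^m\ge N/n$
side by side. The result is an $M$-code of the same rate. Its linear part is
spanned by the vectors $g\otimes g'$, where $g$ is any row of the invertible matrix
$(M^{-1})^{\otimes a}$ and $g'$ is a generating row of the $L$-code. Encoding and
decoding take time $O(N\log N)$. The failure probability is at most
$n\exp(-(N/n)^{\beta_1})$, which is at most $\exp(-N^{\beta'})$ once $N$ exceeds a
constant. Since $n$ is a constant, the required length remains polynomial in
$1/\eps$.
\end{proof}

\appendix

\section{From one step to global polarization}\label{sec:global}

\begin{lemma}\label{lem:contract}
Let $M$ be mixing, let $c$ be as in Lemma~\ref{lem:move}, and let
$\rho=1-c^2/(8k^2)$. For every source, the \Arikan\ martingale satisfies
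$\E[X_m(1-X_m)]\le\rho^m$ for all $m$.
\end{lemma}
\begin{proof}
Let $f(x)=\sqrt{x(1-x)}$. Since $x(1-x)\le f(x)\le1$, it is enough to show that
$\frac1k\sum_jf(h_j)\le\rho f(h)$ whenever a source of entropy $h$ has children of
entropies $h_1,\dots,h_k$. If $h\in\{0,1\}$, both sides vanish by~\eqref{eq:chain}.
Otherwise, \eqref{eq:chain} shows that
\[
a_j=\frac{h_j}{kh}\qquad\text{and}\qquad b_j=\frac{1-h_j}{k(1-h)}
\]
are probability vectors. We have $a_j-b_j=(h_j-h)/(kh(1-h))$, so
Lemma~\ref{lem:move} says that $|a_j-b_j|\ge c/k$ for some $j$. For this $j$ we get
$|\sqrt{a_j}-\sqrt{b_j}|\ge c/(2k)$. Therefore
\[
\frac1k\sum_j\frac{f(h_j)}{f(h)}=\sum_j\sqrt{a_jb_j}
=1-\frac12\sum_j\big(\sqrt{a_j}-\sqrt{b_j}\big)^2\ \le\ \rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Since $E(M)>0$, the matrix $M$ is mixing. Let $Z_s=Z(W_{(J_1,\dots,J_s)})$, and let
$\mu=E(M)\ln k$, which is the mean of $\ln D_{J_s}$. Fix $\eta\in(0,1)$ with
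$(1-\eta)(\mu-2\eta)\ge\beta\ln k$, and put $m=\lfloor\eta t\rfloor$.

Lemma~\ref{lem:compare} gives $Z_s^2\le2X_s\ln q$. So there is a constant $\tau>0$
such that $X_s\le\tau$ implies both $Z_s\le1/e$ and $q^kZ_s^{1-e^{-\eta}}\le1$. When
$X_s\le\tau$, Lemma~\ref{lem:Z} with $D=D_{J_{s+1}}\ge1$ then gives
\begin{equation}\label{eq:absorb}
Z_{s+1}\ \le\ Z_s^{\,D-1+e^{-\eta}}\ \le\ Z_s^{\,e^{-\eta}D}.
\end{equation}
Consider the events
\[
A:\ \ X_s\le\tau\text{ for all }m\le s\le t,\qquad\qquad
B:\ \sum_{s=m+1}^t\ln D_{J_s}\ge(\mu-\eta)(t-m).
\]
If both hold, then iterating~\eqref{eq:absorb} from $Z_m\le1/e$ gives
\[
Z_t\ \le\ \exp\Big(-\prod_{s=m+1}^te^{-\eta}D_{J_s}\Big)
\ \le\ \exp\big(-e^{(\mu-2\eta)(1-\eta)t}\big)\ \le\ \exp(-N^\beta).
\]

Given $J_1,\dots,J_m$, Doob's inequality (Lemma~\ref{lem:doob}) shows that $A$ fails
with probability at most $\min(1,X_m/\tau)$. A minimum of two numbers is at most
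any weighted average of them, and we take the weights $X_m$ and $1-X_m$. With
Lemma~\ref{lem:contract}, this gives
\[
\Pr[A\text{ fails}]\ \le\ \E\Big[X_m+(1-X_m)\frac{X_m}\tau\Big]
\ \le\ h(W)+\frac{\rho^m}\tau .
\]
Each $\ln D_{J_s}$ lies in $[0,\ln k]$, so Hoeffding's inequality
(Lemma~\ref{lem:hoeffding}) gives
\[
\Pr[B\text{ fails}]\ \le\ \exp\big(-2\eta^2(1-\eta)t/\ln^2k\big).
\]
The two bounds add up to at most $h(W)+KN^{-\kappa}$, for constants $K,\kappa>0$
that do not depend on $W$ or $t$.
\end{proof}

\section{The successive cancellation decoder}\label{sec:decoder}

\begin{proof}[Proof of Lemma~\ref{lem:SC}]
First let $W$ be any source. Take $N=k^t$ independent copies of it, indexed by
$[k]^t$, with symbols $\mathbf U$, and put $V=\mathbf UM^{\otimes t}$. We claim that
there is an algorithm that receives the $N$ posteriors and the values $V_\bj$ for
$\bj\notin I$, and returns $\mathbf U$ except with probability
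$q\sum_{\bj\in I}Z(W_\bj)$.

We argue by induction on $t$. For $t=0$, the algorithm returns the symbol if it is
given, and a most likely value otherwise. Lemma~\ref{lem:compare} bounds the error.

For $t\ge1$, split $\mathbf U$ into the blocks $(U_{(1,\bi)},\dots,U_{(k,\bi)})$,
one for each $\bi\in[k]^{t-1}$, and multiply each block by $M$. Let $T^{(j)}$ be the
vector of the $j$-th outputs of all blocks. Then
\begin{equation}\label{eq:recursion}
V_{(j,\cdot)}=T^{(j)}M^{\otimes(t-1)} .
\end{equation}
Attach to each entry of $T^{(j)}$ the side information and the earlier outputs of
its block. By Definition~\ref{def:children}, this gives $N/k$ independent copies of
$W_j$.

The algorithm estimates $T^{(1)},\dots,T^{(k)}$ in order. In round $j$ it computes
the posteriors of these copies of $W_j$, treating its earlier estimates as correct.
(If the estimates have probability zero, it uses any distribution.) It then calls
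itself at depth $t-1$ with the index set $I_j=\{\bj':(j,\bj')\in I\}$.
By~\eqref{eq:recursion}, the values that this call requires are available. After
round $k$ it multiplies each block of estimates by $M^{-1}$.

Suppose that round $j$ were run with the true $T^{(1)},\dots,T^{(j-1)}$. By
induction, it would fail with probability at most
$q\sum_{\bj'\in I_j}Z(W_{(j,\bj')})$. If none of these $k$ idealized rounds fails,
then the actual run coincides with them and is correct. A union bound proves the
claim. Each block needs a number of operations that depends only on $q$ and $k$, so
the running time satisfies $\mathrm{Time}(N)=k\,\mathrm{Time}(N/k)+O(N)$ and is
$O(N\log N)$.

Now let $W$ come from the channel $\C$ with uniform input, so that $V$ is uniform.
By averaging, we can fix the values $V_\bj$ for $\bj\notin I$ so that the
conditional failure probability obeys the same bound. Given these values,
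$\mathbf U=V(M^{-1})^{\otimes t}$ is a uniformly random word of an $M$-code of
dimension $|I|$, with message $(V_\bj)_{\bj\in I}$. The algorithm above decodes this
code. Encoding, and reading the message off a codeword, are multiplications by a
tensor power, and take time $O(N\log N)$ by the recursion~\eqref{eq:recursion}.
\end{proof}

\section{Two standard inequalities}

\begin{lemma}[Doob; see {\cite[Chapter 14]{Wil91}}]\label{lem:doob}
Let $X_0,\dots,X_n$ be a nonnegative martingale and let $\tau>0$. Then
$\Pr[\max_sX_s>\tau]\le\E[X_0]/\tau$.
\end{lemma}

\begin{lemma}[Hoeffding~\cite{Hoe63}]\label{lem:hoeffding}
Let $\xi_1,\dots,\xi_n\in[0,b]$ be independent, each with mean $\mu$, and let
$\eta>0$. Then $\Pr[\sum_s\xi_s<(\mu-\eta)n]\le\exp(-2\eta^2n/b^2)$.
\end{lemma}

\end{document}
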